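# A short proof of the Kenyon–Wilson resonance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson found the partition function and the law of the edge count for non-intersecting lattice paths on a nearly rational torus at the melting transition. We give a short, self-contained proof of their theorem, including the two-Gaussian case whose proof they omitted. Multiplying the factors of Kasteleyn's product $q$ at a time turns its logarithm into a single integral. One derivative of that integral gives the whole limit law. A separate final section proves their conjecture that the other two exceptional cases of the theorem never occur.

## 1. Introduction

### The theorem

Orient the edges of the torus $\mathbb Z_m\times\mathbb Z_n$ east and north. A *configuration* is a possibly empty set of vertex-disjoint directed cycles. If it has $N_b$ east steps and $N_c$ north steps, its weight is $b^{N_b}c^{N_c}$. Let $Z$ be the total weight, and choose a configuration with probability proportional to its weight. This is the honeycomb dimer model with edge weights $1,b,c$.

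Fix coprime integers $p,q\ge1$ and real numbers $t,\alpha$. Let $m,n\to\infty$, with $b$ in a compact subset of $(0,1)$ and
$$
\Big(\frac{c}{1-b}\Big)^{qn}=e^t,\qquad qnb-pm(1-b)=\alpha\sqrt{2qnb}. \tag{1}
$$
These are the hypotheses of Kenyon and Wilson [KW], who write $A^q$ for $e^t$. They imply $m\asymp n$ and $c=1-b+O(1/n)$. Put
$$
L=\frac{m(1-b)}{\pi q\sqrt{2qnb}}\asymp\sqrt n,\qquad N=\frac{N_c}{qn},\qquad g(x)=2i\alpha x-x^2,
$$
and for a sign $\varepsilon=\pm1$ define
$$
F_\varepsilon(s)=\int_{\mathbb R}\log\big|1-\varepsilon e^{s+g(x)}\big|\,dx .
$$

Call $\varepsilon$ *dominant* if $F_\varepsilon(t)\ge F_{-\varepsilon}(t)$. Call it *regular* (at $t$) if the curve $x\mapsto\varepsilon e^{t+g(x)}$ avoids $1$. In that case $|1-\varepsilon e^{s+g(x)}|$ is bounded away from $0$ for all $x$ and all $s$ near $t$, so $F_\varepsilon$ is smooth near $t$.

A configuration has integer winding numbers $j=N_b/m$ and $k=N_c/n$. Let $\Omega_-$ be the event that $qj-pk$ is even, and $\Omega_+$ the event that it is odd.

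**Theorem 1 (Kenyon–Wilson).**

**(a)** In all cases, $\log Z=L\big(\max_\pm F_\pm(t)+o(1)\big)$.

**(b)** If $\varepsilon$ is the only dominant sign and is regular, then
$$
\mathbb EN=L\big(F_\varepsilon'(t)+o(1)\big),\qquad \operatorname{Var}N=L\big(F_\varepsilon''(t)+o(1)\big),\qquad \frac{N-\mathbb EN}{\sqrt L}\Rightarrow\mathcal N\big(0,F_\varepsilon''(t)\big).
$$

**(c)** If both signs are dominant and regular, then $N$ is asymptotically a mixture of the two Gaussians. Precisely, $\mathbb P(\Omega_+)$ and $\mathbb P(\Omega_-)$ stay bounded away from $0$, and for each $\varepsilon$ the conclusions of (b) hold conditionally on $\Omega_\varepsilon$.

This is the main theorem of [KW], Theorem 2 in the arXiv numbering that we use throughout. To match their formulas, note that
$$
F_\varepsilon^{(\ell)}(t)=-\operatorname{Re}\int_{\mathbb R}\operatorname{Li}_{1-\ell}\big(\varepsilon A^qe^{2i\alpha x-x^2}\big)\,dx ,
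$$
where $\operatorname{Li}$ is the polylogarithm and regularity is assumed for $\ell\ge1$. Also $qnb\sim pmc$, so the prefactors for $\log Z$, $\mathbb EN_c$ and $\operatorname{Var}N_c$ are
$$
L\sim\frac{(mnbc)^{1/4}}{\pi\sqrt2\,(pq)^{3/4}},\qquad qnL\sim\frac{(mnc)^{3/4}}{\pi\sqrt2\,(pqb)^{1/4}},\qquad (qn)^2L\sim\frac{(mnc)^{5/4}(pq)^{1/4}}{\pi\sqrt2\,b^{3/4}}. \tag{2}
$$

### Previous work

The only proof I know of is the original one. It starts from Kasteleyn's four determinants [K] and has four stages.

1. Every logarithmic derivative of each determinant is estimated, with stated error $o(L)$ in our normalisation. A factor close to zero needs separate treatment.
2. These formal cumulants are converted to formal moments using Bell polynomials.
3. The formal moments are transferred to sums of two determinants, which define actual probability laws.
4. An error $o(L)$ can exceed the fluctuation scale $\sqrt L$, so coefficientwise inequalities are used to show that the two determinants have nearly the same mean.

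Stage 4 needs a unique dominant sign, and the mixture in (c) is stated in [KW] without proof.

Later work treats different questions. Hammond and Kenyon [HK] relate the case $b=c=\frac12$ to a random mapping and find the order of magnitude of its number of cycles. Kenyon, Sun and Wilson [KSW] compute finite-size corrections on tori away from this transition.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. We keep Kasteleyn's product and replace stage 1 by one elementary estimate, Lemma 2. It gives the logarithm and its first derivative with error $O(1)$. Stages 2–4 then reduce to the single line (10), which serves for both (b) and (c). We need no higher cumulants, comparison of coefficients, branch cuts, or estimates of small factors.

Section 5, which is not used for Theorem 1, adds the following.

**Theorem 2.** Every dominant sign $\varepsilon$ is regular and has $F_\varepsilon''(t)>0$.

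Thus (b) and (c) cover all parameters, and the Gaussians are never degenerate. This removes exceptions 2 and 3 of [KW, Theorem 2], as conjectured in [KW, §6]. It was known for $t\le0$ or $\alpha=0$ [KW, Lemmas 5 and 6].

Besides basic analysis, we use two classical facts.

* Disjoint simple closed curves on a torus with nonzero homology classes all have the same class up to sign, and this class is a primitive vector of $\mathbb Z^2$ [R, Chapter 2].
* If $\mathbb Ee^{yY_n}\to\mathbb Ee^{yY}<\infty$ for all real $y$, then $Y_n\Rightarrow Y$ [C]. All moments then converge too, by uniform integrability.

## 2. Kasteleyn's product

Keeping $m,n,b$ fixed, let $c=(1-b)e^{s/(qn)}$ vary with a real parameter $s$. This does not affect $L$ or $\alpha$. The total weight of $\Omega_\varepsilon$ becomes
$$
Z_\varepsilon(s)=\sum_{\Omega_\varepsilon}b^{N_b}(1-b)^{N_c}e^{sN},
$$
which is nondecreasing in $s$, and $Z=Z_+(t)+Z_-(t)$.

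From now on $s$ lies in a bounded interval, $n$ is large, and all estimates are uniform in $s$. The letter $\delta$ denotes a small positive constant that may decrease from line to line.

For $u,v\in\{\pm1\}$ put
$$
D_{u,v}(s)=(1-ub^m)^n\prod_{z^m=u}\Big(1-ve^{s/q}\Big(\frac{1-b}{1-bz}\Big)^n\Big). \tag{3}
$$
The next lemma is Kasteleyn's formula [K], with the terms paired as in [KW]. We include its proof for completeness.

**Lemma 1.** We have $Z_\varepsilon(s)\le\frac12\sum_{u^pv^q=\varepsilon}|D_{u,v}(s)|$, with equality if $\varepsilon=-1$ or $s\ge0$.

*Proof.* Let $T$ be the weighted adjacency matrix of the directed torus, with an extra factor $u$ on the east edges that wrap around and $v$ on the north edges that wrap around. The functions $(x,y)\mapsto z^xw^y$ with $z^m=u$ and $w^n=v$ form an eigenbasis, with eigenvalues $bz+cw$. Hence
$$
\det(I-T)=\prod_{z^m=u}\big((1-bz)^n-vc^n\big)=D_{u,v}.
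$$

Expanded over permutations, this determinant counts each configuration with its weight times $(-1)^{\#\text{cycles}}u^jv^k$. All cycles have the same primitive class, so there are $\gcd(j,k)$ of them. This number is even exactly when $j$ and $k$ are both even.

Two pairs $(u,v)$ have $u^pv^q=-1$. The other two are $(1,1)$ and $(u_0,v_0)=((-1)^q,(-1)^p)$. The sign $(-1)^{\#\text{cycles}}u^jv^k$ is as follows.

| $(j,k) \bmod 2$ | at $(1,1)$ | at $(u_0,v_0)$ | at the two pairs with $u^pv^q=-1$ |
|---|---|---|---|
| $(0,0)$ | $+$ | $+$ | both $+$ |
| $(p,q)$ | $-$ | $-$ | both $+$ |
| otherwise | $-$ | $+$ | opposite |

The first two rows make up $\Omega_-$, and the last is $\Omega_+$. Therefore
$$
2Z_-=\sum_{u^pv^q=-1}D_{u,v},\qquad 2Z_+=D_{u_0,v_0}-D_{1,1}.
$$

In (3), the factors with non-real $z$ come in conjugate pairs. A factor with $z=-1$ is positive for large $n$. The root $z=1$ occurs only if $u=1$, and contributes $1-ve^{s/q}$. So $D_{u,v}\ge0$ for $(u,v)\ne(1,1)$, and $D_{1,1}\le0$ when $s\ge0$. ∎

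## 3. Multiplying $q$ factors at a time

The factors of (3) oscillate, but the product of $q$ consecutive ones varies slowly. The reason is the identity
$$
\prod_{\omega^q=\varepsilon}(1-\omega y)=1-\varepsilon y^q. \tag{4}
$$
Kenyon and Wilson use its polylogarithmic form after replacing sums by integrals. We apply it before taking logarithms.

**Lemma 2.** Let $\varepsilon=u^pv^q$. Then
$$
\log|D_{u,v}(s)|=n\log(1-ub^m)+L\int_{\mathbb R}\log\big|1-\varepsilon e^{s+g(x)}+R(s,x)\big|\,dx, \tag{5}
$$
for a function $R$ such that $R$ and $\partial_sR$ are $O(L^{-1}e^{-\delta x^2})$.

*Proof.* Let $\kappa$ range over $\mathbb Z$ if $u=1$, and over $\mathbb Z+\frac12$ if $u=-1$. Put
$$
\theta=\frac{2\pi\kappa}{m},\qquad x_\kappa=\frac{\kappa}{qL}=\frac{\sqrt{2qnb}}{2(1-b)}\,\theta .
$$
Let $\lambda_\kappa=\big((1-b)/(1-be^{i\theta})\big)^n$ if $-\pi<\theta\le\pi$, and $\lambda_\kappa=0$ otherwise. The product in (3) is then $\prod_\kappa(1-ve^{s/q}\lambda_\kappa)$.

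*One factor.* We claim that
$$
\lambda_\kappa=e^{2\pi ip\kappa/q}\,e^{g(x)/q}+O\big(L^{-1}e^{-\delta x^2}\big)\qquad\text{whenever }|x-x_\kappa|\le1/L. \tag{6}
$$
If $\theta\notin(-\pi,\pi]$, then $|x|\ge\delta L$, and (6) holds because $|e^{g(x)/q}|=e^{-x^2/q}$. Otherwise write $\lambda_\kappa=e^{2\pi ip\kappa/q}e^{h/q}$, where
$$
h=qn\log\frac{1-b}{1-be^{i\theta}}-ipm\theta .
$$
By Taylor's formula and (1),
$$
h=i\theta\Big(\frac{qnb}{1-b}-pm\Big)-\frac{qnb\,\theta^2}{2(1-b)^2}+O(n|\theta|^3)=g(x_\kappa)+O\big(|x_\kappa|^3/L\big).
$$
Moreover,
$$
\operatorname{Re}h=-\frac{qn}2\log\Big(1+\frac{2b(1-\cos\theta)}{(1-b)^2}\Big)\le-\delta x_\kappa^2 .
$$
So $h$ and $g(x)$ differ by $O((1+|x|^3)/L)$, and both have real part at most $1-\delta x^2$. Now (6) follows from the inequality $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$.

*One block.* Cut $\mathbb R$ into the intervals $[\ell/L,(\ell+1)/L)$, $\ell\in\mathbb Z$. Each contains $x_\kappa$ for exactly $q$ consecutive values of $\kappa$. For $x$ in such an interval, let $B(s,x)$ be the product of the corresponding $q$ factors $1-ve^{s/q}\lambda_\kappa$. Since $B$ is constant in $x$ on each interval, we have exactly
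$$
\sum_\kappa\log|1-ve^{s/q}\lambda_\kappa|=L\int_{\mathbb R}\log|B(s,x)|\,dx .
$$

Replace each $\lambda_\kappa$ in $B(s,x)$ by the main term of (6). There are only $q$ factors, all bounded, so this changes $B$ and $\partial_sB$ by $O(L^{-1}e^{-\delta x^2})$. Since $\gcd(p,q)=1$, the $q$ numbers $ve^{2\pi ip\kappa/q}$ are distinct, and each has $q$th power $u^pv^q=\varepsilon$. By (4), the new product is $1-\varepsilon e^{s+g(x)}$. ∎

**Corollary 3.** For each sign $\varepsilon$,
$$
\limsup L^{-1}\log Z_\varepsilon(t)\le F_\varepsilon(t). \tag{7}
$$
If $\varepsilon$ is regular, and either $\varepsilon=-1$ or $t>0$, then for $s$ near $t$,
$$
\log Z_\varepsilon(s)=LF_\varepsilon(s)+O(1),\qquad (\log Z_\varepsilon)'(s)=LF_\varepsilon'(s)+O(1). \tag{8}
$$

*Proof.* The term $n\log(1-ub^m)$ in (5) tends to $0$ and does not depend on $s$. The integrand in (5) converges pointwise to that of $F_\varepsilon$, and is bounded above by a constant times $e^{-\delta x^2}$. Fatou's lemma and Lemma 1 give (7).

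If $\varepsilon$ is regular, then $|1-\varepsilon e^{s+g(x)}|$ is bounded away from $0$. Deleting $R$ therefore changes the integrand and its $s$-derivative by $O(L^{-1}e^{-\delta x^2})$. So (8) holds with $|D_{u,v}|$ in place of $Z_\varepsilon$, for both pairs with $u^pv^q=\varepsilon$. By Lemma 1, $Z_\varepsilon$ is the average of these two positive functions. Its logarithm lies between their logarithms, and its logarithmic derivative lies between their logarithmic derivatives. ∎

## 4. Proof of Theorem 1

We need two elementary properties of $F_\pm$. The first also appears in [KW, Lemma 5].

**Lemma 4.**

(i) If $t\le0$ or $\alpha=0$, then $F_\varepsilon(t)=\int_{\mathbb R}\log|1-\varepsilon e^{t-\alpha^2-x^2}|\,dx$. In this case $-1$ is the only dominant sign, and it is regular.

(ii) $F_\varepsilon$ is finite and continuous on $(0,\infty)$. The sign $\varepsilon$ is regular at $s>0$ if and only if $e^{2i\alpha\sqrt s}\ne\varepsilon$.

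*Proof.* The equation $\varepsilon e^{s+g(x)}=1$ means that $x^2=s$ and $e^{2i\alpha x}=\varepsilon$. This gives both statements about regularity.

(i) For $t\le0$, expanding the logarithm and integrating termwise gives
$$
F_\varepsilon(t)=-\sqrt\pi\sum_{\ell\ge1}\ell^{-3/2}\big(\varepsilon e^{t-\alpha^2}\big)^\ell . \tag{9}
$$
The interchange is valid because $\sum_\ell\ell^{-1}\int e^{-\ell x^2}dx<\infty$. The result is unchanged when $(t,\alpha)$ is replaced by $(t-\alpha^2,0)$, which proves the formula. For $\alpha=0$ the formula is the definition. Finally, $F_+(t)<F_-(t)$ because $|1-y|<1+y$ for $y>0$.

(ii) Substitute $x=\sqrt s\,y$. For $0<s_1\le s\le s_2$,
$$
\log\big|1-e^{s_1(1-y^2)}\big|\le\log\big|1-\varepsilon e^{s+g(\sqrt s\,y)}\big|\le e^{s_2-s_1y^2}.
$$
Both bounds are integrable in $y$, so dominated convergence applies. ∎

Now let $\varepsilon$ be a dominant sign. By Lemma 4(i), either $\varepsilon=-1$ or $t>0$. So (8) holds whenever $\varepsilon$ is regular.

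**Part (a).** The upper bound is (7). If $\varepsilon$ is regular, the lower bound is (8). If it is not, Lemma 4 shows that $t>0$ and $\alpha\ne0$, and that $\varepsilon$ is regular at every $s<t$ close enough to $t$. For each such $s$, monotonicity and (8) give
$$
\log Z\ge\log Z_\varepsilon(s)=L\big(F_\varepsilon(s)+o(1)\big).
$$
Let $s\uparrow t$ and use the continuity of $F_\varepsilon$.

**Parts (b) and (c).** We use the standard "quasi-powers" computation (compare [H]). Let $\varepsilon$ be dominant and regular, and put $Y=(N-LF_\varepsilon'(t))/\sqrt L$. By definition, $\mathbb E[e^{aN}\mid\Omega_\varepsilon]=Z_\varepsilon(t+a)/Z_\varepsilon(t)$. So for each real $y$, (8) gives
$$
\log\mathbb E\big[e^{yY}\mid\Omega_\varepsilon\big]=\int_t^{t+y/\sqrt L}\Big(LF_\varepsilon'(s)-LF_\varepsilon'(t)+O(1)\Big)\,ds\;\longrightarrow\;\tfrac12F_\varepsilon''(t)\,y^2. \tag{10}
$$
The left side is convex in $y$, so $F_\varepsilon''(t)\ge0$. Thus, conditionally on $\Omega_\varepsilon$, the variable $Y$ converges to $\mathcal N(0,F_\varepsilon''(t))$ in law and with all moments. This gives the conclusions of (b) conditionally on $\Omega_\varepsilon$.

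In case (b), (7) and (8) give $\mathbb P(\Omega_{-\varepsilon})\le e^{-\delta L}$. Since $0\le N\le m=O(L^2)$, removing the conditioning affects neither the limit law nor the limiting moments of $Y$.

In case (c), (8) gives $Z_+(t)/Z_-(t)=e^{O(1)}$, so both probabilities stay bounded away from $0$. ∎

**Example.** If $b=c=\frac12$ and $n/m=p/q$, then $t=\alpha=0$, and (b) applies with $\varepsilon=-1$. By (9), $F_-(s)=-\sqrt\pi\operatorname{Li}_{3/2}(-e^s)$ for $s\le0$. Both sides are smooth at $0$, so
$$
F_-^{(\ell)}(0)=-\sqrt\pi\operatorname{Li}_{3/2-\ell}(-1)=\sqrt\pi\,\big(1-2^{\ell-1/2}\big)\,\zeta\big(\tfrac32-\ell\big).
$$
Taking $\ell=0,1,2$ and using (2) gives [KW, Theorem 1].

## 5. Proof of Theorem 2

If $t\le0$ or $\alpha=0$, Lemma 4(i) shows that the dominant sign is $-1$ and is regular. Differentiating its formula twice, from the left if $t=0$, gives $F_-''(t)>0$. Since $F_\pm$ are even in $\alpha$, we may now assume $t>0$ and $\alpha>0$.

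We show that $F_+(t)$ and $F_-(t)$ are values of one strictly concave function. Let $\rho(\xi)=e^\xi/(1+e^\xi)^2$, a probability density on $\mathbb R$. For real $r\ge0$ put
$$
G(t,r)=2\pi\alpha r+\frac43\int_{\mathbb R}\operatorname{Re}\big[(t-\alpha^2-\xi-i\pi r)^{3/2}\big]\,\rho(\xi)\,d\xi .
$$
Powers are principal, extended continuously to the closed lower half-plane. The function $G$ is continuous, and
$$
\partial_t^2G=\int_{\mathbb R}\operatorname{Re}\big[(t-\alpha^2-\xi-i\pi r)^{-1/2}\big]\,\rho(\xi)\,d\xi>0. \tag{11}
$$
Indeed, for $r>0$ the integrand is positive. For $r=0$ it is integrable, positive for $\xi<t-\alpha^2$, and zero for $\xi>t-\alpha^2$. For $r>0$ we also have $\partial_r^2G=-\pi^2\partial_t^2G<0$. Hence $G$ is strictly concave in $r\in[0,\infty)$.

Put $r_0=2\alpha\sqrt t/\pi>0$. By Lemma 4(ii), $\varepsilon$ fails to be regular exactly when $r_0$ is an integer with $(-1)^{r_0}=\varepsilon$. So if $\varepsilon$ is regular, there is a unique integer $r$ with
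$$
(-1)^r=-\varepsilon,\qquad |r-r_0|<1,
$$
and this integer is nonnegative.

**Lemma 5.** If $\varepsilon$ is regular, then $F_\varepsilon(t)=G(t,r)$ for this $r$.

*Proof.* Let $\Gamma$ be the half-parabola $w=t+g(x)$, $x\ge0$. On the closed upper half-plane define
$$
\psi(w)=\frac{-\varepsilon e^w}{1-\varepsilon e^w},\qquad M(w)=i\alpha w-\tfrac23(t-\alpha^2-w)^{3/2}.
$$
Thus $\psi$ is the logarithmic derivative of $1-\varepsilon e^w$. On $\Gamma$ we have $t-\alpha^2-w=(x-i\alpha)^2$, so $M'(w)=x$. On the real ray $[t,\infty)$, the function $\psi$ is real and $M$ is purely imaginary.

The integrand of $F_\varepsilon$ is even in $x$. Integrating by parts twice gives
$$
F_\varepsilon(t)=-2\operatorname{Re}\int_\Gamma M'\psi\,dw=2\operatorname{Re}\int_\Gamma M\psi'\,dw,
$$
because the boundary term $M(t)\psi(t)$ is purely imaginary. We may prefix $\Gamma$ by the real ray from $+\infty$ to $t$, whose contribution is also purely imaginary.

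The extended path is a graph over the real axis, traversed from right to left. It meets the imaginary axis at $i\pi r_0$. The poles of $\psi'$ are $i\pi(r\pm1),i\pi(r\pm3),\dots$, so none lies between this path and the line $\operatorname{Im}w=\pi r$. Also $\psi'$ decays exponentially as $|\operatorname{Re}w|\to\infty$, while $M$ grows polynomially. By Cauchy's theorem we may move the path to that line. There $\psi'(\xi+i\pi r)=\rho(\xi)$, so
$$
F_\varepsilon(t)=-2\int_{\mathbb R}\operatorname{Re}M(\xi+i\pi r)\,\rho(\xi)\,d\xi=G(t,r).\qquad\blacksquare
$$

If $\varepsilon$ is regular, then $r$ is locally constant in $t$, and (11) gives $F_\varepsilon''(t)>0$.

Suppose $\varepsilon$ is not regular, so that $r_0$ is a positive integer. Apply Lemma 5 just below and just above $t$. By continuity of $F_\varepsilon$ and $G$,
$$
F_\varepsilon(t)=G(t,r_0-1)=G(t,r_0+1).
$$
The sign $-\varepsilon$ is regular at $t$, and Lemma 5 gives $F_{-\varepsilon}(t)=G(t,r_0)$. Strict concavity now gives $F_{-\varepsilon}(t)>F_\varepsilon(t)$, so $\varepsilon$ is not dominant. This proves Theorem 2. ∎

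Together with (7) and (8), Theorem 2 also sharpens the error terms in Theorem 1. For all parameters $\log Z=L\max_\pm F_\pm(t)+O(1)$, and in case (b) $\mathbb EN=LF_\varepsilon'(t)+O(1)$.
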